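# Half-Supersymmetric Vacua of D=4, 𝒩=4 SU(2)×SU(2) Gauged Supergravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all solutions of Freedman–Schwarz supergravity, with both gauge couplings non-zero, that preserve more than one quarter of the supersymmetry. No symmetry is assumed. Locally they all preserve exactly one half, and they form two families. The first consists of the domain wall and the $AdS_3\times R$ backgrounds found by Singh. The second is new. It carries an axion and one $SU(2)$ gauge field, and is governed by Nahm's equations. Its generic members are non-Abelian and are given by elliptic functions. It also contains a smooth soliton on $R^4$, a cigar fibred over $AdS_2$.

## 1 Introduction

The gauged supergravity of Freedman and Schwarz [1] has a dilaton potential without critical points. Its ground states must therefore be sought among backgrounds that break part of the supersymmetry. The first was the electro-vac [2], which keeps four of the sixteen supercharges when both couplings are non-zero.

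Singh [3] obtained a domain wall (see also [4]), an axionic $AdS_3\times R$ vacuum and a dilaton-axion family joining them. He exhibited eight Killing spinors for the wall and four for the others. The count for $AdS_3\times R$ was later raised to eight [5], and the whole family lifts to group manifolds known to have eight [6]. Further BPS solutions include non-Abelian monopoles [7], toroidal black holes [8] and Abelian solitons [9]. All were found from a symmetry ansatz. To our knowledge, no solution with a non-zero field strength has been shown to keep more than four supercharges in the fully gauged theory.

We show that such solutions exist, and we find all of them.

**Theorem.** *Let both couplings be non-zero. Suppose a smooth solution on a connected spacetime has $N\ge5$ independent Killing spinors. Then $N\le 8$, and on a dense open set the solution is locally (8) or, up to exchanging the two $SU(2)$ factors, (9)–(11). Conversely, these configurations solve the field equations and locally have exactly eight Killing spinors, the second family for a suitable orientation of spacetime.*

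The electro-vac shows that the threshold five cannot be lowered.

We use the ten-dimensional lift [7] and the holonomy method of Gran, Lohrmann, Papadopoulos and Roest [10]. Papadopoulos [11] described half-supersymmetric heterotic backgrounds of holonomy $SU(2)$ as instanton bundles over arbitrary hyper-Kähler manifolds. Our second family lifts into that class, with non-Abelian $SL(2,R)$ instantons, a case left aside in [11]. That description does not say which backgrounds descend to the four-dimensional theory, and it does not cover $N=5,6,7$. The base metrics that arise are those of [12], and the link between hyper-Kähler geometry and Nahm's equations is due to [13].

Section 2 describes the model. Section 3 gives the two families and their supersymmetry, and section 4 makes the new one explicit. Section 5 proves that there are no others, and section 6 is a summary.

## 2 The Gauged Model

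In mostly plus signature the bosonic action is
$$S=\int\!\sqrt{-g_E}\Big[R-\tfrac12(\partial\phi)^2-\tfrac12e^{2\phi}(\partial\eta)^2-\tfrac12e^{-\phi}F^I_{\mu\nu}F^{I\mu\nu}-\tfrac12\eta F^I_{\mu\nu}\tilde F^{I\mu\nu}+(g_A^2+g_B^2)e^{\phi}\Big].\tag1$$
Here $A^I=(A^i,B^i)$ and $F^I=dA^I+\frac12f_{IJK}A^J\wedge A^K$. The structure constants of $\mathfrak g=su(2)_A\oplus su(2)_B$ are $g_A\epsilon_{ijk}$ and $g_B\epsilon_{ijk}$, where $g_{A,B}=e_{A,B}/\sqrt2$. The gauge fields are $\sqrt2$ times those of [1], and the scalars are twice those of [1]. We take $g_A,g_B>0$, since signs can be absorbed into the gauge fields and the orientation of spacetime $M$.

We work in the string frame:
$$\Phi=\phi/2,\qquad ds^2=e^{\phi}ds_E^2,\qquad H=*(e^\phi d\eta).$$
Forms act on spinors by Clifford multiplication. Take the supersymmetry rules of [1], reproduced as eqs. (6)–(9) of [8], and let the matrices act from the left. Subtract from $\delta\psi_\mu$ the multiple of $\gamma_\mu\delta\chi$ that cancels its mass term, and rescale $\epsilon$ by $e^{\Phi/2}$. This gives
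$$\big(\nabla_\mu+\tfrac14\iota_\mu H+\tfrac12g_AA^i_\mu\alpha^i+\tfrac12g_BB^i_\mu\beta^i-\tfrac12F^I_{\mu\nu}\gamma^\nu\Sigma^I\big)\epsilon=0,$$
$$\big(d\Phi+\tfrac12H-\tfrac12F^I\Sigma^I+\tfrac12g_A+\tfrac12g_B\gamma_*\big)\epsilon=0.\tag2$$
The $\alpha^i$ and $\beta^i$ are commuting sets of unit quaternions, $\gamma_*=i\gamma_5$, and $\Sigma^I=(\alpha^i,\gamma_*\beta^i)$.

Let $\theta^I$ be left-invariant forms on $SU(2)\times SU(2)$, with $d\theta^I=-\frac12f_{IJK}\theta^J\wedge\theta^K$. The lift is
$$\hat g=ds^2+e^Ie^I,\qquad \hat H=H-F^I\wedge e^I+f,\qquad e^I=\theta^I-A^I,\tag3$$
where $f=\frac16f_{IJK}e^I\wedge e^J\wedge e^K$. The field equations of (1) are those of the ten-dimensional NS-NS sector for (3), the axion equation being $d\hat H=0$ [7].

The connection $D_UV=\hat\nabla_UV-\frac12\hat H(U,V,\cdot)$ has one-forms
$$\omega_{ab}+\tfrac12H_{cab}e^c,\qquad \omega_{aI}=F^I_{ab}e^b,\qquad \omega_{IK}=f_{IJK}A^J .\tag4$$
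These are pulled back from $M$, so parallel objects are constant along the group. Represent the ten-dimensional gamma matrices by $(\gamma^\mu,\Sigma^I)$ on positive chirality spinors, with the sign of $\alpha^i$ reversed on negative chirality. Then (2) becomes
$$D\epsilon=0,\qquad \Xi\epsilon=0,\qquad \Xi=d\Phi+\tfrac12\hat H .\tag5$$

The tangent space is $E=T\oplus\mathfrak g$, with $T\cong TM$. What distinguishes this model is that
$$\hat H(T,\mathfrak g,\mathfrak g)=0,\qquad \hat H|_{\mathfrak g}=f.\tag6$$
Define $\mathrm{ad}_X$ by $\langle \mathrm{ad}_XU,V\rangle=\hat H(X,U,V)$. We identify vectors with one-forms and use three standard facts [10].

**(a)** For $\epsilon\ne0$, the vector bilinear $K(\epsilon,\epsilon)$ is non-zero and null. Its multiples are the only vectors that annihilate $\epsilon$. A null vector $k$ annihilates an eight-dimensional space $S_k$ of spinors. As bilinear forms on spinors, one-forms are symmetric and three-forms are skew.

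**(b)** A vector field $X$ is parallel if and only if it is Killing and $dX=-\iota_X\hat H$. It then preserves $\hat H$ and $D$, and $\mathcal L_X=D_X+\mathrm{ad}_X$. Thus the parallel vectors form a Lie algebra with bracket $\mathrm{ad}$, which acts on parallel tensors. Writing $X=\xi+X^Ie_I$, eq. (4) gives
$$\nabla_b\xi_a=-\tfrac12H_{bac}\xi^c-F^I_{ab}X^I,\qquad d_AX^I=\iota_\xi F^I .\tag7$$
In particular $\xi$ is a Killing vector of $M$.

**(c)** If $d\hat H=0$, the Einstein and three-form equations combine into a tensor $\mathcal E_{MN}$ with $\mathcal E_{MN}\Gamma^N\epsilon=0$ for every Killing spinor. The dilaton equation follows from (5) once $\mathcal E=0$. By (a), all field equations therefore hold unless the Killing spinors lie in a single $S_k$.

## 3 Domain Walls

### 3.1 Vanishing gauge fields

The first family is
$$ds^2=ds_3^2+dz^2,\quad H=q\,\mathrm{vol}_3,\quad \Phi=\Phi_0-\tfrac12mz,\quad A^I=0,\quad m^2+q^2=g_A^2+g_B^2,\tag8$$
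where $ds_3^2$ is Lorentzian with constant curvature $-q^2/4$. This is the dilaton-axion solution of [3], with $q^2=4Q$. It is the flat wall for $q=0$ and the axionic vacuum for $m=0$.

Here $D$ is flat. Since $f^2=-(g_A^2+g_B^2)$, we can write
$$2f^{-1}\Xi=1+f^{-1}(q\,\mathrm{vol}_3-m\,dz).$$
The last term squares to one. It is traceless because it anticommutes with $\Gamma^{0z}$. So there are exactly eight Killing spinors.

### 3.2 Presence of a gauge field

Let $\mathfrak w=sl(2,R)$ have an orthonormal basis $t_k$ with
$$\langle t_k,t_k\rangle=\sigma_k=(1,1,-1),\qquad [t_i,t_j]=g_A\sigma_kt_k,$$
where $(ijk)$ is cyclic. Let $\lambda=\lambda^kt_k$ be the right-invariant Maurer–Cartan form, so that $d\lambda=\frac12[\lambda,\lambda]$.

Choose positive functions $w_k(\tau)$ and $\mathfrak w$-valued functions $V_k(\tau)$ such that
$$w_k'=g_Bw_iw_j,\qquad V_k'=[V_i,V_j],\qquad w_k^2\delta_{kl}-\langle V_k,V_l\rangle=Z\delta_{kl},\quad Z>0 .\tag9$$
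The last condition only restricts initial data, because the derivative of its left side is proportional to $\delta_{kl}$. The second family is
$$ds^2=Z\,d\tau^2+\langle\lambda,\lambda\rangle-B^kB^k,\qquad A^k=0,\qquad B^k=-\frac{\langle\lambda,V_k\rangle}{w_k},\tag{10}$$
$$e^{2\Phi}=\frac{Z}{w_1w_2w_3},\qquad H=g_A\lambda^{123}-CS(B).\tag{11}$$
Here $CS(B)=\langle B\wedge dB\rangle+\frac13\langle B\wedge[B,B]\rangle$. Since $e^{-2\Phi}*H$ is a function of $\tau$ times $d\tau$, the axion exists.

### 3.3 Supersymmetry

We start from a wider ansatz, which we shall need again in section 5. For arbitrary $\Phi(r)$ and $C_i(r)\in\mathfrak w$, put
$$A^i=0,\quad B^i=-\langle\lambda,C_i\rangle,\quad ds^2=dr^2+\langle\lambda,\lambda\rangle-B^iB^i,\quad H=g_A\lambda^{123}-CS(B).\tag{12}$$
We require $u_{ij}=\delta_{ij}-\langle C_i,C_j\rangle$ to be positive definite.

Let $\theta^i$ now refer to $SU(2)_B$, and set
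$$C=C_i\theta^i,\qquad \hat\lambda=\lambda+C,\qquad \mathcal F=dC+\tfrac12[C,C].$$
Omit the product factor $S^3_A$, which contributes $g_A\mathrm{vol}_A$ to $\hat H$. Expanding (3) gives
$$\hat g=\langle\hat\lambda,\hat\lambda\rangle+g_\perp,\qquad g_\perp=dr^2+u_{ij}\theta^i\theta^j,$$
$$\hat H=g_A\lambda^{123}+g_B\theta^{123}+d\langle\lambda\wedge C\rangle=\tfrac16\langle\hat\lambda\wedge[\hat\lambda,\hat\lambda]\rangle-\langle\hat\lambda\wedge\mathcal F\rangle+H_\perp,\tag{13}$$
where $H_\perp=g_B\theta^{123}+CS(C)$.

The first form of $\hat H$ shows that it is closed. The second shows that the left-invariant vector fields of $SL(2,R)$ obey $dX=-\iota_X\hat H$, so they are parallel. Together with $su(2)_A$ they span a six-dimensional space $W$, whose orthogonal complement carries $g_\perp$.

Orient $W^\perp$ so that $e^r\wedge e^1+e^2\wedge e^3$ is anti-self-dual, where $e^i$ is a positively oriented orthonormal frame for $u$. Let $P$ be the eight-dimensional space of spinors annihilated by the anti-self-dual forms. On $P$ we have $\Gamma^{123}=\Gamma^r$. We impose two conditions:

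1. $\mathcal F$ is anti-self-dual.
2. $d\Phi+\frac12H_\perp$ annihilates $P$.

**Reduction to (9).** Write a dot for $d/dr$ and put $\Delta=\langle C_1,[C_2,C_3]\rangle$. Condition 1 reads
$$\dot C_i=\frac{u_{ij}}{\sqrt{\det u}}\Big(\tfrac12\epsilon_{jkl}[C_k,C_l]-g_BC_j\Big).\tag{14}$$
It makes $\langle C_i,\dot C_j\rangle$ symmetric, so that $H_\perp=\big(g_B(\mathrm{tr}\,u-2)+2\Delta\big)\theta^{123}$. Condition 2 and eq. (14) then give, respectively,
$$2\dot\Phi=-\frac{g_B(\mathrm{tr}\,u-2)+2\Delta}{\sqrt{\det u}},\qquad \dot u=\frac{2u\,\big(g_B(1-u)-\Delta\big)}{\sqrt{\det u}} .\tag{15}$$
By the second equation, $u$ stays diagonal once a constant gauge rotation has made it diagonal at one point. Define
$$w_k=e^{-2\Phi}\sqrt{u_iu_j},\qquad V_k=w_kC_k,\qquad Z=e^{-4\Phi}\det u,\qquad dr=\sqrt Z\,d\tau .$$
Eq. (15) gives $\dot w_k/w_k=g_Bu_k/\sqrt{\det u}$, which is the first equation of (9). Eq. (14) then becomes the second, and $u_k=Z/w_k^2$ is the third. The substitution is invertible. Hence (12) with conditions 1 and 2 is exactly (9)–(11).

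**Killing spinors.** The metric
$$g_0=e^{-2\Phi}g_\perp=w_1w_2w_3\Big(d\tau^2+\sum_k(\theta^k)^2/w_k^2\Big)$$
has the three closed, orthogonal, self-dual forms $d(w_k\theta^k)$ of constant norm. It is therefore hyper-Kähler [12], and its connection $\nabla^0$ is flat on $P$.

Use the parallel frame on $W$ and a frame on $W^\perp$ pulled back from the base. Along $W$, the connection $D$ acts through $\mathcal F$, which annihilates $P$. Along $U\in W^\perp$,
$$D_U=\nabla^0_U+\tfrac12U\wedge d\Phi+\tfrac14\iota_UH_\perp .$$
Since $H_\perp=-2\dot\Phi\,e^{123}$, the last two terms add up to an anti-self-dual form. So $P$ has a basis of parallel spinors.

On $P$, conditions 1 and 2 reduce $\Xi$ to $\frac12g_A(\mathrm{vol}_A+\mathrm{vol}_{\mathfrak w})$. The product $\mathrm{vol}_A\mathrm{vol}_{\mathfrak w}$ is the chirality operator of $W$. It equals $\pm1$ on $P$, according to the orientation of $M$. For one of the two orientations, therefore, $\Xi P=0$.

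We have found eight Killing spinors. They do not lie in one $S_k$, so the field equations hold by (c). Section 5 shows that there cannot be more than eight.

## 4 Explicit Solutions

By (9) the $V_k$ are mutually orthogonal. At a given $\tau$, either they are multiples of an orthonormal basis, or one of them is null and non-zero.

### 4.1 Non-Abelian walls

In the first case take $V_k=v_kt_k$. Nahm's equations become a second Euler top, $v_k'=g_A\sigma_kv_iv_j$, with $Z=w_k^2-\sigma_kv_k^2$. In the Einstein frame,
$$ds_E^2=w_1w_2w_3\Big(d\tau^2+\frac{(\lambda^1)^2}{w_1^2}+\frac{(\lambda^2)^2}{w_2^2}-\frac{(\lambda^3)^2}{w_3^2}\Big),\qquad B^k=-\sigma_k\frac{v_k}{w_k}\lambda^k,$$
$$e^\phi=\frac Z{w_1w_2w_3},\qquad \eta=\pm\Big(\frac{v_1v_2v_3}{Z}+g_A\!\int\! Z\,d\tau\Big).\tag{16}$$
The sign is fixed by the orientation. To check the axion, note that (11) gives
$$\eta'=\pm e^{-2\phi}\Big(g_A-g_A\sum_k\frac{\sigma_kv_k^2}{w_k^2}-2g_B\frac{v_1v_2v_3}{w_1w_2w_3}\Big),$$
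and differentiate (16) using $Z'=2g_Bw_1w_2w_3-2g_Av_1v_2v_3$.

The two tops are solved by Jacobi functions of complementary moduli, $\kappa^2+\kappa'^2=1$:
$$w_k=\mu\,(\mathrm{ns},\mathrm{ds},\mathrm{cs})(x,\kappa'),\qquad v_k=\mu\,(\mathrm{dn},\kappa\,\mathrm{cn},\kappa\,\mathrm{sn})(s,\kappa),\tag{17}$$
with $x=-g_B\mu\tau$ and $s=s_0-g_A\mu\tau$. Then $Z=w_3^2+v_3^2$ is positive for $0<x<K(\kappa')$.

Apart from the scale $\mu$ there are two parameters, $\kappa$ and $s_0$. Wherever $v_1v_2v_3\neq0$ the three field strengths are linearly independent, so the gauge field is non-Abelian in every gauge. As $x\to0$ the solution approaches (8) with $q^2=g_A^2$ and $m^2=g_B^2$. For $\kappa>0$ the dilaton diverges at $x=K(\kappa')$, at finite distance, so these walls are singular.

### 4.2 A regular vortex

For $\kappa=0$ we have $v_k=(\mu,0,0)$, $w_1=\mu\cosh g_Br$ and $w_2=w_3=\mu\sinh g_Br$. Choose coordinates in which $\lambda^1=d\chi+y\,dt/g_A$. After a gauge transformation the solution is
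$$ds^2=\frac1{g_A^2}\Big(-(1+y^2)dt^2+\frac{dy^2}{1+y^2}\Big)+dr^2+\tanh^2(g_Br)\Big(d\chi+\frac{y\,dt}{g_A}\Big)^2,$$
$$B^1=d\chi-\frac{d\chi+y\,dt/g_A}{\cosh g_Br},\qquad e^{-\phi}=\mu\cosh g_Br,\qquad \eta=\pm\frac{g_A}{g_B}\,\mu\cosh g_Br .\tag{18}$$
If $\chi$ has period $2\pi/g_B$, all fields are real-analytic on $R^4$ and the string coupling is bounded. By analyticity and simple connectedness, the eight Killing spinors extend globally.

The string metric is geodesically complete. Indeed, it is the quotient of $AdS_3\times H^2$ by the free spacelike flow that translates $\chi$ and rotates $H^2$. Its geodesics lift to horizontal geodesics of this complete space.

For $g_A\to0$, with $y$ and $t$ rescaled, (18) reduces to the half-gauged case of the soliton of [9]. Its base $g_0$ is the Eguchi–Hanson metric with an Abelian instanton, as in [14].

### 4.3 Waves

If one $V_k$ is null and non-zero, all three lie in its orthogonal complement, which is a subalgebra. Let $n$ be a null eigenvector of $\mathrm{ad}\,t_1$. After relabelling,
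$$V_1=v\,t_1,\qquad V_2+iV_3=c\,e^{\pm ig_Av\tau}\,n,$$
with constants $v$ and $c$. The $w_k$ are those of section 4.2 if $v\ne0$, and are all equal if $v=0$. These solutions are waves on (18), away from its axis, or on (8).

## 5 Absence of Other Vacua

Let $\mathcal K$ be the space of Killing spinors, with $\dim\mathcal K\ge5$. Killing spinors restrict injectively to open subsets. It therefore suffices to show that every open set contains one on which the solution is (8) or (9)–(11), with $\dim\mathcal K=8$. We shrink the domain freely.

### 5.1 The null case

We first exclude $\mathcal K\subset S_k$, where $k=\xi+X$ is a parallel null vector with $\xi\in T$ and $X\in\mathfrak g$.

Choose a second null vector $l$ with $\langle k,l\rangle=1$, and let $R^8$ be the transverse space. The components of $\Xi\epsilon=0$ annihilated by $k$ and by $l$ vanish separately. On $\mathcal K$ they give
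$$\big(\nu+\tfrac12\hat H|_{R^8}\big)\epsilon=0,\qquad \zeta\epsilon=0,\qquad \zeta=(\iota_k\hat H)|_{R^8},\tag{19}$$
for some vector $\nu\in R^8$. The second equation could contain a scalar term, but this vanishes because $\zeta$ acts skew-symmetrically on $S_k$.

**Suppose $X=0$ at some point.** Take $l\in T$, so that $R^8=R^2\oplus\mathfrak g$ and $\hat H|_{R^8}=f+e^{12}\wedge b$ with $b\in\mathfrak g$. The complex structure $\Gamma^{12}$ anticommutes with the $R^2$ part of $\nu$ and commutes with the other terms in the first equation of (19). Since $\mathcal K\cap\Gamma^{12}\mathcal K\ne0$, that part of $\nu$ vanishes.

What remains is a complex $4\times4$ matrix on a Weyl spinor of $Spin(6)$. Its kernel has complex dimension at least three, so its rank is at most one and its symmetric part has rank at most two. But vectors of $Spin(6)$ act by skew matrices, so the symmetric part is $f/2$, which is invertible. This is a contradiction.

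**Suppose $X\neq0$ everywhere.** Take $l$ in the span of $\xi$ and $X$. Then $R^8=R^3\oplus R^5$, with $R^3\subset T$ and $R^5\subset\mathfrak g$.

Multiply the first operator in (19) by $\Gamma^{123}$, the volume element of $R^3$. By (6) it acts on $S_k$ as
$$c+\Gamma^{123}\nu_5+\zeta' .$$
Here $c$ is a scalar, $\nu_5$ is the $R^5$ part of $\nu$, and $\zeta'$ is a two-form whose $R^5$ block is $\pm\frac12*_5(f|_{R^5})$. The first two terms are symmetric, with eigenvalues $c\pm|\nu_5|$ of multiplicity four. Their quadratic form vanishes on $\mathcal K$, and $\mathcal K$ meets both eigenspaces. Hence they vanish, and $\zeta'\mathcal K=0$.

A two-form with skew eigenvalues $a_1,\dots,a_4$ acts on $S_k$ with four pairs of weights. For a suitable choice of signs these are proportional to
$$a_1+a_2+a_3+a_4,\quad a_1+a_2-a_3-a_4,\quad a_1-a_2+a_3-a_4,\quad a_1-a_2-a_3+a_4.$$
If the form annihilates five independent spinors, three of these vanish, and all $|a_i|$ are equal. So every linear combination of $\zeta$ and $\zeta'$ is a multiple $a\,j$ of an orthogonal complex structure $j$. Since $R^5\cap jR^5\ne0$, the operator norm of its $R^5$ block is $|a|$. The square of this norm is thus a quadratic form on the span of $\zeta$ and $\zeta'$.

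Write $X/|X|=\cos\vartheta\,n_A+\sin\vartheta\,n_B$, with unit vectors in the two factors. Let $\omega_A,\omega_B$ be the area forms of the planes orthogonal to $n_A,n_B$ within those factors. The $R^5$ blocks of $\zeta$ and $\zeta'$ are non-zero multiples of
$$g_A\cos\vartheta\,\omega_A+g_B\sin\vartheta\,\omega_B,\qquad g_B\cos\vartheta\,\omega_A-g_A\sin\vartheta\,\omega_B .$$
If $\sin\vartheta\cos\vartheta\ne0$, they span all forms $p\,\omega_A+p'\omega_B$. The squared norm of such a form is $\max(p^2,p'^2)$, which is not a quadratic form.

Hence $X$ lies in one factor everywhere, say $su(2)_A$. Eq. (7) then gives $\iota_\xi F_B=0$, so $su(2)_B$ lies in the kernel of $\zeta$. But $\zeta\ne0$, and a non-zero multiple of a complex structure has no kernel. The null case is excluded.

### 5.2 Holonomy

By (a) there are now two independent parallel null vectors $k$ and $l$, and Killing spinors in both $S_k$ and $S_l$. The mixed bilinear of these spinors gives a non-zero parallel vector in $R^8$. The holonomy of $D$ therefore lies in $Spin(7)$, under which $S_k\cong S_l$.

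The holonomy fixes at least five spinors in $S_k\oplus S_l$, hence at least three in each. The stabilisers of one, two and three spinors in $Spin(7)$ are $G_2$, $SU(3)$ and $SU(2)$. So the holonomy lies in $SU(2)$. After shrinking, we may assume that the curvature of $D$ vanishes either everywhere or nowhere.

### 5.3 Flat connection

By (b), $\hat H$ is parallel and satisfies the Jacobi identity. Differentiating $\Xi\epsilon=0$ shows that $D_Ud\Phi$ annihilates $\mathcal K$, so it vanishes by (a). Since $d\Phi$ is closed, (b) gives $\iota_{d\Phi}\hat H=0$. Consequently
$$\Xi^2=|d\Phi|^2-\tfrac14|\hat H|^2,\qquad |\hat H|^2=\tfrac16\hat H_{MNP}\hat H^{MNP},$$
and this scalar must vanish.

By (6) and the Jacobi identity, the field strengths define a homomorphism $\mathfrak g\to so(T)$ that preserves $H$ and $d\Phi$. If it is non-zero, its image is the rotation algebra fixing a timelike vector. Then $\hat H$ is purely spatial and $d\Phi$ is timelike or zero. This gives $\Xi^2<0$, which is impossible. So $F^I=0$.

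The remaining conditions are
$$d\Phi\wedge *H=0,\qquad 4|d\Phi|^2+|{*H}|^2=g_A^2+g_B^2.$$
Thus $d\Phi$ and $*H$ are constant multiples of one spacelike unit form $dz$, which is parallel also for the Levi-Civita connection. The orthogonal three-space has a flat connection with torsion proportional to $H=q\,\mathrm{vol}_3$, so its curvature is $-q^2/4$. This is (8).

### 5.4 Curved connection

The parallel vectors now span a six-dimensional Lorentzian Lie algebra $W$. The holonomy acts on $W^\perp$ by anti-self-dual forms, and the parallel spinors span the eight-dimensional space $P$ that these forms annihilate. Closure of $W$ means $\hat H(W,W,W^\perp)=0$.

Let $J^i$ be a parallel orthonormal basis of self-dual forms on $W^\perp$. Write the self-dual part of $\mathrm{ad}_X|_{W^\perp}$ as
$$\varrho(X)=\langle\varrho^i,X\rangle J^i,\qquad \varrho^i\in W.$$
By (b), $\varrho:W\to su(2)$ is a homomorphism. Separating the two chiralities of $W^\perp$ in $\Xi\epsilon=0$ gives, on $\mathcal K$,
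$$\big(d\Phi_\perp+\tfrac12\hat H_\perp\big)\epsilon=0,\qquad \mathcal B\epsilon=0,\qquad \mathcal B=d\Phi_W+\tfrac12\hat H_W+\tfrac12\varrho^i\wedge J^i .\tag{20}$$

**The form $\mathcal B$.** Identify $P$ with $\mathbb H^2$. Then $Spin(1,5)=SL(2,\mathbb H)$ acts from the left, the $J^i$ act from the right as unit quaternions $\mathbf j_i$, and vectors of $W$ are Hermitian forms on $P$.

Regard $\mathcal B$ as a bilinear form on $P$. Its symmetric part is $d\Phi_W$, whose quadratic form vanishes on $\mathcal K$. A non-zero Hermitian form is definite on some quaternionic line, and every such line meets $\mathcal K$. Hence $d\Phi_W=0$.

So $\mathcal B$ is skew of rank at most three. Either $\mathcal B=0$, or $\mathcal B=\alpha\wedge\beta$ with $\alpha,\beta\in\mathbb H^2$. Under $SL(2,\mathbb H)\times SU(2)$ we have $\Lambda^2P^*=(\mathbf{10},\mathbf1)\oplus(\mathbf6,\mathbf3)$, and the two components of $\mathcal B$ come from $\hat H_W$ and $\varrho$. If $\mathcal B=0$, then $\varrho=0$ and $\hat H_WP=0$. Otherwise Schur's lemma gives
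$$\varrho^i\propto\alpha\,\mathbf j_i\beta^\dagger-\beta\,\mathbf j_i\alpha^\dagger,$$
and there are two cases.

**(i)** *$\alpha$ and $\beta$ are quaternionically independent.* Taking them as a basis shows that the $\varrho^i$ are orthogonal and spacelike. So $\ker\varrho$ is a three-dimensional Lorentzian ideal of $W$, commuting with its orthogonal complement. A spacelike element of $\ker\varrho$ acts on $W$ as a boost or as zero.

**(ii)** *$\alpha$ and $\beta$ span one quaternionic line.* The $\varrho^i$ are then multiples, not all zero, of the null vector $k=\alpha\alpha^\dagger$. Since $\varrho$ has Abelian image, $\iota_k\hat H_W=0$. Thus $\hat H_W=k\wedge\omega+h$, where $\omega$ and $h$ are forms on the transverse $R^4$ in $W$.

The kernel of $\mathcal B$ contains $\{\epsilon:\alpha^\dagger\epsilon=0\}=P\cap S_k$, and $\mathcal B$ acts there as $h/2$. A non-zero three-form on $R^4$ acts invertibly, so $h=0$. Elements of $\ker\varrho=k^\perp$ then act nilpotently on $W$.

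In both cases, *a spacelike element of $\ker\varrho$ has no non-zero imaginary eigenvalue on $W$.*

**The isotropy algebra.** At a point $p$ put $\mathfrak m=W\cap\mathfrak g$. It is a subalgebra of both $W$ and $\mathfrak g$, and $\dim\mathfrak m\ge6+6-10=2$. By (7) it is the isotropy algebra at $p$ of the action of $W$ on $M$. It acts on $T$ by the field strengths, that is, by $\mathrm{ad}$ up to sign.

Suppose $\dim\mathfrak m=2$. Then $\mathfrak m$ is a Cartan subalgebra of $\mathfrak g$, spanned by unit vectors $n_A,n_B$, and $W+\mathfrak g=E$. The element $an_A+bn_B$ acts on $W^\perp\cong\mathfrak g/\mathfrak m$ with eigenvalues $\pm ig_Aa$ and $\pm ig_Bb$. This action can be anti-self-dual only if $g_A|a|=g_B|b|$.

Hence $\varrho\ne0$, and we are in case (i) or (ii). Since $\mathfrak m$ is Abelian, $\varrho$ annihilates some non-zero $X_0\in\mathfrak m$, and this element has $ab\ne0$. Its eigenvalues on the complement of $\mathfrak m$ in $\mathfrak g$ are non-zero and imaginary. By the italicised statement that complement is $W^\perp$, so $W=T\oplus\mathfrak m$.

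Now (6) gives $\varrho(T)=0$, that is, $\varrho^i\in\mathfrak m$. A Euclidean plane contains neither a null vector nor three orthogonal non-zero vectors. This contradicts both (i) and (ii).

Therefore $\dim\mathfrak m\ge3$, and $\mathfrak m$ contains a copy of $su(2)$. The tangent space $W/\mathfrak m$ to the orbit is an invariant subspace of $T$. It has dimension at most three and contains a timelike vector. If the $su(2)$ acted non-trivially on $T$, this subspace would be a line. Then $\dim\mathfrak m=5$, but $\mathfrak g$ has no five-dimensional subalgebra.

So the Killing vectors of this $su(2)$ vanish at $p$ together with their derivatives, and hence vanish identically. By (7) the corresponding $X^I$ are covariantly constant, so they commute with the field strength. The $su(2)$ projects onto one factor of $\mathfrak g$, say $su(2)_A$. We conclude that
$$F_A=0 .$$

In the gauge $A^i=0$, the algebra $su(2)_A$ is parallel. Its generators $\Gamma^{ij}$ commute with $D$ and $\Xi$, which makes $\mathcal K\subset P$ a quaternionic vector space. Since $\dim\mathcal K\ge5$, it follows that $\mathcal K=P$ and $\dim\mathcal K=8$. In particular $\mathcal B=0$ and $\varrho=0$.

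Write $W=su(2)_A\oplus\mathfrak w$, so that $\hat H_W=g_A\mathrm{vol}_A+q\,\mathrm{vol}_{\mathfrak w}$. This annihilates $P$ only if $q^2=g_A^2$. Thus $\mathfrak w$ is the algebra of section 3.2.

### 5.5 Local form

We now have $\mathfrak m\supset su(2)_A$, and $\dim\mathfrak m$ is 3 or 4. Suppose it is 4 on an open set. The orbits there have constant dimension two, so the isotropy acts trivially on their normal spaces. A non-zero $X\in\mathfrak m\cap su(2)_B$ then acts on $W^\perp\cong E/W$ with eigenvalues $\pm ig_B|X|,0,0$. This is not anti-self-dual, contradicting $\varrho=0$. We may therefore assume that the three Killing vectors of $\mathfrak w$ are independent.

On $M\times SU(2)_B$, the algebra $\mathfrak w$ commutes with the left translations of $SU(2)_B$. Together they act locally freely, with Lorentzian orbits of codimension one. Let $r$ be the distance along normal geodesics. The metric is then $dr^2$ plus an $r$-dependent quadratic form in $\lambda$ and $\theta$.

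Both sets of generators have constant inner products. This fixes the diagonal blocks to be $\langle\lambda,\lambda\rangle$ and $\theta^i\theta^i$. The mixed block defines $C_i(r)$. The metric and gauge field therefore have the form (12), and $u>0$ because $W^\perp$ is Euclidean.

The actual $\hat H$ differs from (13) by a three-form on $M$. Both obey $\iota_X\hat H=-dX$ for $X\in\mathfrak w$. The difference is thus annihilated by three independent vectors in four dimensions, so it vanishes. Also $\Phi=\Phi(r)$, because $d\Phi_W=0$.

Finally, reverse $r$ if necessary to match the orientation used in section 3.3. Then $\varrho=0$ is condition 1 of that section, and the first equation of (20) is condition 2. The solution is (9)–(11). This proves the theorem.

## 6 Summary

We have classified locally the backgrounds of $SU(2)\times SU(2)$ gauged supergravity with more than four supercharges. None has more than eight, and the fractions $5/16$, $3/8$ and $7/16$ do not occur locally.

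Those with vanishing field strengths are exactly the family (8) of [3]. All the others have one flat gauge field, an $SL(2,R)$ symmetry and the Nahm form (9)–(11). They include the non-Abelian walls (16)–(17), which are singular for $\kappa>0$, and the vortex (18), which is smooth and has a complete string metric.

The proof needs both couplings to be non-zero. The half-gauged model has further vacua with eight supercharges, such as the electro-vac [2], and we have not classified them. We have also not classified backgrounds with four or fewer supercharges.
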